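\documentclass[a4paper]{article}
\usepackage[top=25truemm,bottom=25truemm,left=20truemm,right=20truemm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb,indentfirst}
\usepackage[shortlabels]{enumitem}
\usepackage{titlesec}
\usepackage{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lt}{lt}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
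\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\titleformat{\section}{\large\scshape}{\thesection.}{3pt}{}

\title{\Large\bfseries Logarithms of Curves and the Turaev Cobracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the kernel of the Turaev cobracket on the span of all polynomials in logarithms of closed curves on a compact oriented surface, with or without boundary: beyond linear terms, only simple curves survive. This proves the conjecture that a generalised Dehn twist is realised by a diffeomorphism only if its curve is a power of a simple one. Along any other curve, no non-trivial power of the twist preserves the cobracket and, if the surface has boundary, none comes from a homology cobordism. We also show that, on the span of logarithms of generalised Dehn twists, the cobracket cuts out the rational Johnson image exactly, in every degree and every genus at least three.\\
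\end{abstract}

\section{Introduction}

The Turaev cobracket $\delta$, defined in \cite{Turaev}, splits a free loop on an oriented surface at each of its self-intersections. Together with the Goldman bracket \cite{Goldman}, it forms a Lie bialgebra. Algebraically, it is a divergence: $\delta(\alpha)$ is the non-commutative divergence of the Hamiltonian vector field of $\alpha$. This is a theorem of Alekseev, Kawazumi, Kuno and Naef \cite{AKKN} for surfaces with boundary, and of Taniguchi \cite{Tan24} for closed ones. The Kashiwara--Vergne groups of a surface are accordingly groups of symmetries of the completed Lie bialgebra \cite{AKKN,Tan25}.

Simple curves have zero cobracket and diffeomorphisms preserve it, so $\delta$ is an obstruction to being geometric. It is natural to ask how far this obstruction goes, and the first two answers are negative. Turaev asked whether a curve with zero cobracket must be a power of a simple one, and Chas \cite{Chas} found counterexamples. One has to pass to powers of the curve, as was shown by Chas and Krongold \cite{CK}; see also the recent paper \cite{CKab} by Chas and Kabiraj. In the Johnson theory, Kawazumi and Kuno \cite{KK15} proved that the completed cobracket kills the Johnson image, but its kernel also contains elements of Galois origin \cite{Hain20,MSS}. In a stable range, Naef and Willwacher \cite{NW} describe the Johnson image by a whole sequence of further traces.

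Curves and mapping classes are linked by logarithms. Let $\pi$ be the fundamental group of the surface, and denote the cyclic quotient by $|\cdot|$. For $\gamma\in\pi$, put
\[
	L(\gamma)=\tfrac12\,|(\log\gamma)^2|\,,
\]
an element of the completed Goldman Lie algebra. If $\gamma$ is simple, the time-one map of the Hamiltonian flow of $L(\gamma)$ is the Dehn twist along $\gamma$, by Kawazumi and Kuno \cite{KK14}. For an arbitrary $\gamma$, this map $t_\gamma$ is the \textit{generalised Dehn twist}, studied by Kuno \cite{Kuno} and by Massuyeau and Turaev \cite{MT}. It is an automorphism of the Malcev completion of $\pi$, and it has a power $t_\gamma^r$ for each scalar $r$.

The basic conjecture on these twists says that $t_\gamma$ comes from a diffeomorphism only if $\gamma$ is homotopic to a power of a simple closed curve; see the surveys \cite{KK16,KMT}. Kuno \cite{Kuno} treated figure eights. Kawazumi and Kuno \cite{KK15} used the cobracket to treat immersed curves whose regular neighbourhood is $\pi_1$-injective. To our knowledge, the general case has remained open. One cannot simply count terms as in \cite{CK}, since $L(\gamma)$ involves all powers of $\gamma$ at once, and free loops do not form a topological basis of the completion.

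The aim of this paper is to show that the cobracket is a complete obstruction for logarithms of curves. Let $\Sigma$ be a compact connected oriented surface of negative Euler characteristic, possibly closed. The first result is the following; notice that it excludes cancellations between different curves as well.

\begin{theorem*}[Theorem \ref{thm:kernel}]
Let $\gamma_1,\dotsc,\gamma_m\in\pi\setminus\{1\}$ represent distinct unoriented free loops, none of which is a proper power, and let $f_1,\dotsc,f_m$ be polynomials. Then
\[
	\delta\Big(\sum_i|f_i(\log\gamma_i)|\Big)=0
\]
if and only if $\gamma_i$ is simple whenever $\deg f_i\geq2$.
\end{theorem*}

The second result settles the conjecture above in a strong form.

\begin{theorem*}[Theorems \ref{thm:twist} and \ref{thm:cobordism}]
For $\gamma\in\pi\setminus\{1\}$, the following are equivalent:
\begin{enumerate}[(1)]
	\item $\gamma$ is homotopic to a power of a simple closed curve;
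	\item $t_\gamma$ is realised by a diffeomorphism; and
	\item $t_\gamma^r$ preserves the Turaev cobracket for some $r\neq0$.
\end{enumerate}
If $\partial\Sigma\neq\emptyset$, they are also equivalent to:
\begin{enumerate}[(1),start=4]
	\item $t_\gamma^r$ is induced by a rational homology cobordism for some rational $r\neq0$.
\end{enumerate}
\end{theorem*}

\noindent The last condition should be compared with a theorem of Kuno and Massuyeau \cite{KM}: if $\gamma$ lies in the $k$-th term of the lower central series with $k\geq2$, then $t_\gamma$ agrees with the action of a homology cylinder modulo the $(2k+1)$-st term. Unless $\gamma$ is a power of a simple curve, we see that no homology cylinder agrees with $t_\gamma$ to all orders.

A consequence for the Johnson theory is Theorem \ref{thm:johnson}. Every homogeneous symplectic derivation of positive degree of the free Lie algebra is the leading term of a finite linear combination of the $L(\gamma)$. For genus at least three, it lies in the rational Johnson image exactly when this combination can be chosen with zero cobracket. No stable range is needed. We stress that this is not a finite system of equations on the derivation, and that we do not determine the kernel of $\delta$ on the whole completion. In particular, the comparison of the Kashiwara--Vergne and Grothendieck--Teichm\"uller groups is not addressed here.

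Our starting point is the formula of \cite{KK15} expressing $\delta|f(\gamma)|$ by a divided difference. We evaluate one tensor factor on a polynomial family of representations $\rho_s$ into $\SL_2$, and keep the other factor formal. The monodromy around $s=\infty$ removes the logarithms and leaves a sum of resolvents $(\lambda-\gamma)^{-1}$. Each coefficient of its Laurent expansion is a \textit{finite} sum of free loops, which brings us back to the uncompleted Lie bialgebra. There, curves spiralling many times around $\gamma$ cannot cancel. This last principle is due to Chas and Gadgil \cite{CG}, and was also used by Kabiraj \cite{Kabiraj}; we prove the version we need.\\

\noindent\textbf{Organisation of the paper.} Section \ref{sec:cob} collects the formulae for the loop operations, and Section \ref{sec:spiral} the input from hyperbolic geometry. The kernel of the cobracket is computed in Section \ref{sec:kernel} and applied to generalised Dehn twists in Section \ref{sec:twist}. Section \ref{sec:cobordism}, which does not rely on Section \ref{sec:kernel}, deals with homology cobordisms. The Johnson image is discussed in Section \ref{sec:johnson}.\\

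\noindent\textbf{Conventions.} We work over a field $\K$ of characteristic zero. The surface $\Sigma$ is as above, and carries a hyperbolic metric with geodesic boundary. Thus $\pi$ is a discrete group of isometries of $\mathbb{H}^2$, and each $\gamma\neq1$ has an oriented axis $A_\gamma$. We call $\gamma\neq1$ \textit{indivisible} if it is not a proper power; the stabiliser of $A_\gamma$ is then $\langle\gamma\rangle$. An indivisible element is \textit{simple} if its closed geodesic is. Two elements are \textit{equivalent} if one is conjugate to the other or to its inverse. A conjugacy class is \textit{peripheral} if it is trivial or a power of a boundary component.\\

\section{The Completed Goldman--Turaev Lie Bialgebra}\label{sec:cob}

Put $|\K\pi|=\K\pi/[\K\pi,\K\pi]$ and $\g=|\K\pi|/\K|1|$. The latter has the non-trivial conjugacy classes as a basis. For loops in general position, the Goldman bracket and the Turaev cobracket are
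\[
	[\alpha,\beta]=\sum_{p\in\alpha\cap\beta}\varepsilon_p\,|\alpha_p\beta_p|
	\quad\textrm{and}\quad
	\delta(\alpha)=\sum_{\substack{t_1\neq t_2\\ \alpha(t_1)=\alpha(t_2)}}\varepsilon_{t_1,t_2}\,\big|\alpha_{[t_1,t_2]}\big|\otimes\big|\alpha_{[t_2,t_1]}\big|\,,
\]
where the $\varepsilon$'s are local intersection numbers. The bracket is defined on $|\K\pi|$, and both operations are defined on $\g$. They satisfy
\begin{equation}\label{eq:bialg}
	\delta[a,b]=a\cdot\delta(b)-b\cdot\delta(a)\,,
\end{equation}
where the dot is the diagonal adjoint action \cite{Turaev}.

Let $I$ be the augmentation ideal of $\K\pi$, and $\widehat{\K\pi}$ the $I$-adic completion. Denote by $\g_n$ the quotient of $\g$ by the image of $I^n$, which is finite-dimensional, and put
\[
	\hg=\varprojlim\g_n\,,\qquad \hg\,\widehat\otimes\,\hg=\varprojlim\,(\g_n\otimes\g_n)\,.
\]
Both operations lower the $I$-adic filtration by at most two, so they extend to the completions \cite{KK15,KK16}. For a closed surface, this follows from the case with boundary by removing a disc.

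\begin{lemma}\label{lem:inj}
Let $\K=\C$.
\begin{enumerate}[(1)]
	\item If $w\in|\C\pi|$ satisfies $\tr\rho(w)=0$ for all finite-dimensional representations $\rho$ of $\pi$, then $w=0$.
	\item The natural map $\g\to\hg$ is injective.
\end{enumerate}
\end{lemma}
\noindent Proof. (1) Free groups and surface groups are conjugacy separable \cite{LS,Stebe}. Hence the classes occurring in $w$ remain distinct in some finite quotient, whose characters span its class functions.\\
(2) Suppose that $w\in|\C\pi|$ vanishes in every $\g_n$. After subtracting a multiple of $|1|$, it lies in $|I^n|$ for all $n$. The regular function $\rho\mapsto\tr\rho(w)$ on the variety $\Hom(\pi,\GL_N(\C))$ then lies in all powers of the maximal ideal of the trivial representation. This variety is irreducible: it is clear for a free group, and proved in \cite{RBC} for a closed surface group. By Krull's intersection theorem the function is zero, and (1) applies.\qed

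\begin{definition}
Let $\gamma\in\pi$ be indivisible, and regard its closed geodesic as a map from a circle.
\begin{itemize}
	\item $X(\gamma)$ is the finite set of ordered pairs $x=(t_1,t_2)$ of distinct points of the circle with the same image. It is empty if and only if $\gamma$ is simple.
	\item For $x\in X(\gamma)$, we denote by $\varepsilon_x=\pm1$ the local intersection number, and by $\alpha_x$ and $\beta_x$ the loops running from $t_1$ to $t_2$ and from $t_2$ to $t_1$. We join them to the base point by a common path, chosen so that $\alpha_x\beta_x=\gamma$ in $\pi$.
\end{itemize}
\end{definition}

The axis $\alpha_xA_\gamma$ crosses $A_\gamma$, and the $\pi$-orbit of this ordered pair of axes determines $x$. Since $\beta_x=\alpha_x^{-1}\gamma$, we obtain:
\begin{equation}\label{eq:cosets}
	\textit{the double cosets }\langle\gamma\rangle\beta_x\langle\gamma\rangle\textit{ are pairwise distinct and differ from }\langle\gamma\rangle\textit{; likewise for the }\alpha_x\,.
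\end{equation}

For a power series $f\in\K[[z-1]]$, put
\[
	Df=z\frac{df}{dz}\quad\textrm{and}\quad f^\sharp(z_1,z_2)=\frac{Df(z_1)-Df(z_2)}{z_1-z_2}\in\K[[z_1-1,z_2-1]]\,.
\]
The first formula below is due to Kawazumi and Kuno \cite{KK15}.

\begin{lemma}\label{lem:formula}
For an indivisible $\gamma$ and $f,h\in\K[[z-1]]$, we have
\begin{align}
	\delta|f(\gamma)|&=\sum_{x\in X(\gamma)}\varepsilon_x\,\big|(\alpha_x\otimes\beta_x)\,f^\sharp(\gamma\otimes1,1\otimes\gamma)\big|\,,\label{eq:delta}\\
	\big[\,|f(\gamma)|,|h(\gamma)|\,\big]&=\sum_{x\in X(\gamma)}\varepsilon_x\,\big|Df(\gamma)\,\alpha_x^{-1}\,Dh(\gamma)\,\alpha_x\big|\,.\label{eq:bracket}
\end{align}
In (\ref{eq:delta}), the cyclic quotient is taken in each factor. Formula (\ref{eq:bracket}) holds in the completion of $|\K\pi|$.
\end{lemma}
\noindent Proof. By continuity, we may assume $f=z^m$ and $h=z^l$ with $m,l\geq1$. Represent $\gamma^m$ by $m$ parallel strands along the geodesic, closed up with $m-1$ extra crossings. These crossings contribute $\pm\sum_{0<j<m}(|\gamma^j|\otimes|\gamma^{m-j}|-|\gamma^{m-j}|\otimes|\gamma^j|)=0$. The $m^2$ crossings lying over $x$ contribute
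\[
	m\,\varepsilon_x\sum_{j+k=m-1}|\alpha_x\gamma^j|\otimes|\beta_x\gamma^k|\,,
\]
which gives (\ref{eq:delta}). Two parallel copies of the geodesic cross once for each $x\in X(\gamma)$, and the two loops based at this crossing are $\gamma$ and $\beta_x\alpha_x=\alpha_x^{-1}\gamma\alpha_x$. Taking their powers gives (\ref{eq:bracket}).\qed

\begin{example}
Put $\tilde\Delta|y|=|y|\otimes|y^{-1}|$ for $y\in\pi$. For $f=\frac12(\log z)^2$, formula (\ref{eq:delta}) becomes
\[
	\delta(L(\gamma))=\tilde\Delta\Big(\sum_{x\in X(\gamma)}\varepsilon_x\,\Big|\alpha_x\frac{\log\gamma}{\gamma-1}\Big|\Big)\,.
\]
By \cite{AKKN,Tan24}, this is the divergence of the Hamiltonian vector field of $L(\gamma)$, modulo constant loops. Our task is to show that the sum never cancels.\\
\end{example}

\section{Spiralling Curves}\label{sec:spiral}

For large $j$, the closed geodesic of $\beta\gamma^j$ spends most of its length near that of $\gamma$. We turn this into an algebraic statement, in the spirit of \cite{CG}.

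\begin{lemma}\label{lem:spiral}
Let $\gamma,\gamma'\in\pi$ be indivisible and $\beta,\beta'\in\pi$. For all sufficiently large $j$, the element $\beta\gamma^j$ is non-trivial and the following holds. If $\beta'\gamma'^k$ is conjugate to $\beta\gamma^j$ for some $k\in\Z$, then $k\neq0$ and there is $h\in\pi$ with
\[
	h\,\beta'\gamma'^k\,h^{-1}=\beta\gamma^j\quad\textrm{and}\quad h\gamma'h^{-1}=\gamma^{\sgn k}\,.
\]
In particular, $\gamma'$ is equivalent to $\gamma$. If $\gamma'=\gamma$, then $k>0$ and $h\in\langle\gamma\rangle$.
\end{lemma}
\noindent Proof. We use the fact that two axes of elements of a discrete group coincide once they share an endpoint. Let $\gamma^+$ and $\gamma^-$ be the attracting and repelling fixed points of $\gamma$. We have $\beta\gamma^+\neq\gamma^-$, since otherwise $\beta$ would reverse $A_\gamma$ and have finite order.

Put $g=\beta\gamma^j$ and fix $o\in A_\gamma$. As $j\to\infty$, the maps $g$ converge to $\beta\gamma^+$ locally uniformly away from $\gamma^-$, and the maps $g^{-1}$ converge to $\gamma^-$ locally uniformly away from $\beta\gamma^+$. Hence $A_g$ converges to the geodesic from $\gamma^-$ to $\beta\gamma^+$, and contains a point $q$ at a bounded distance from $o$. The point $g^{-1}q$ is then at a bounded distance from $g^{-1}o=\gamma^{-j}\beta^{-1}o$, and thus from $\gamma^{-j}o$. So there is a constant $C$ such that, for large $j$, the endpoints of the fundamental segment $J=[g^{-1}q,q]$ of $A_g$ are within $C$ of those of $[\gamma^{-j}o,o]\subset A_\gamma$. By convexity, the two segments stay within $C$ of each other when parametrised proportionally. In particular, the translation length of $g$ tends to infinity.

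Suppose $hg'h^{-1}=g$, where $g'=\beta'\gamma'^k$. Then $|k|$ is large when $j$ is. Treating the two signs separately and inverting $\gamma'$ if necessary, we may assume $k>0$. After enlarging $C$, the axis of $g'$ has a fundamental segment $J'$ that follows $A_{\gamma'}$ in the same manner. Multiplying $h$ on the left by a power of $g$, we can arrange that $hJ'$ covers at least half of $J$. It follows that $A_\gamma$ and $hA_{\gamma'}$ run in the same direction, within $2C$ of each other, for a length which tends to infinity with $j$.

Up to the action of $\langle\gamma\rangle$, only finitely many translates of $A_{\gamma'}$ come within $2C$ of $A_\gamma$. Those different from $A_\gamma$ share no endpoint with it, so they stay that close only for a bounded length. Therefore $hA_{\gamma'}=A_\gamma$ as oriented geodesics when $j$ is large, and $h\gamma'h^{-1}=\gamma$ by indivisibility. The last assertion holds because $\gamma$ is not conjugate to $\gamma^{-1}$ and has centraliser $\langle\gamma\rangle$.\qed

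\begin{corollary}\label{cor:distinct}
Let $\gamma_1,\dotsc,\gamma_m$ be pairwise inequivalent indivisible elements, and $x\in X(\gamma_1)$. For sufficiently large $j$, the class $|\beta_x\gamma_1^j|$ is not peripheral, and an equality
\[
	|\beta_y\gamma_i^k|=|\beta_x\gamma_1^j|\quad\textrm{with } y\in X(\gamma_i)\textrm{ and } k\in\Z
\]
forces $(i,y,k)=(1,x,j)$.
\end{corollary}
\noindent Proof. Since $\gamma_1$ is not simple, it is not equivalent to a boundary loop. The first claim is therefore Lemma \ref{lem:spiral} with $\beta'=1$. For the second, the lemma gives $i=1$ and $\gamma_1^a\beta_y\gamma_1^{k-a}=\beta_x\gamma_1^j$ for some $a\in\Z$. By (\ref{eq:cosets}), we have $y=x$. Then $\beta_x^{-1}\gamma_1^a\beta_x=\gamma_1^{j-k+a}$, while $\beta_x$ does not preserve $A_{\gamma_1}$. Hence $a=0$ and $k=j$.\qed\\

The next two facts are known (compare \cite{CG,Kabiraj}), and follow quickly from the same lemma.

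\begin{corollary}\label{cor:bracket}\ 
\begin{enumerate}[(1)]
	\item If $\gamma$ is indivisible and not simple, then $[\,|\gamma^j|,|\gamma|\,]\neq0$ for large $j$.
	\item If a non-peripheral class occurs in $w\in\g$, then $w$ is not central in $\g$.
\end{enumerate}
\end{corollary}
\noindent Proof. Let $y\in\pi$ be indivisible and $w=\sum_ca_c\,c\in\g$. We have
\[
	[\,|y^j|,w]=j\sum_c\sum_pa_c\,\varepsilon_p\,|c_p\,y^j|\,,
\]
where $p$ runs over the transverse crossings of the geodesics of $y$ and $c$. Here $c_p$ is a representative of $c$ whose axis crosses $A_y$, and $\varepsilon_p$ is the sign of that crossing. Let $j$ be large. By Lemma \ref{lem:spiral}, the classes $|c_py^j|$ are non-trivial, and $|c_py^j|=|c'_qy^j|$ implies that $c_p$ and $c'_q$ are conjugate by a power of $y$. In that case $c=c'$ and $\varepsilon_p=\varepsilon_q$. So no cancellation occurs, and the bracket is non-zero as soon as there is a crossing. For (1), take $y=\gamma$ and $w=|\gamma|$. For (2), note that every non-peripheral closed geodesic is crossed by some closed geodesic.\qed\\

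\section{The Kernel of the Cobracket on Logarithms}\label{sec:kernel}

\begin{definition}
A \textit{logarithmic sum} is an expression
\[
	F=\sum_{1\leq i\leq m}|f_i(\log\gamma_i)|\in\hg\,,
\]
where $f_i\in\K[u]$ and the $\gamma_i$ are pairwise inequivalent indivisible elements of $\pi$. Its $i$-th term is \textit{singular} if $\gamma_i$ is not simple and $\deg f_i\geq2$.
\end{definition}

\noindent Since $\log\gamma^e=e\log\gamma$ for $e\in\Z$, every finite sum of elements $|f(\log\gamma)|$ can be put in this form.

\begin{theorem}\label{thm:kernel}
A logarithmic sum $F$ satisfies $\delta(F)=0$ if and only if it has no singular term.
\end{theorem}

The coefficients of $F$ lie in a finitely generated field, which embeds in $\C$, and vanishing in $\g_n\otimes\g_n$ is unaffected by field extensions. We therefore assume $\K=\C$ for the rest of this section. We first prepare a family of representations.

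\begin{lemma}\label{lem:family}
Let $\gamma_1,\dotsc,\gamma_m\in\pi\setminus\{1\}$. There is a homomorphism $\rho_s\colon\pi\to\SL_2(\Z[s])$ such that
\begin{enumerate}[(1)]
	\item $\rho_0$ is trivial;
	\item each polynomial $T_i(s)=\tr\rho_s(\gamma_i)$ is non-constant; and
	\item for real $s\geq2$, the group $\rho_s(\pi)$ is discrete and torsion-free.
\end{enumerate}
\end{lemma}
\noindent Proof. Let $F_2$ be the free group on $a$ and $b$. The group $\pi$ is fully residually free \cite{Baumslag}, and every finitely generated free group embeds in $[F_2,F_2]$. So there is a homomorphism $\pi\to[F_2,F_2]$ killing none of the $\gamma_i$. We compose it with
\[
	a\mapsto\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad b\mapsto\begin{pmatrix}1&0\\s&1\end{pmatrix}.
\]
This gives (1). By the usual ping-pong argument, this representation of $F_2$ is discrete and faithful for real $s\geq2$, which gives (3). A non-trivial element of $[F_2,F_2]$ is conjugate to $a^{p_1}b^{q_1}\cdots a^{p_k}b^{q_k}$ with $k\geq1$ and non-zero exponents. Its trace has the leading term $p_1q_1\cdots p_kq_k\,s^{2k}$, which gives (2).\qed\\

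By (1), the entries of $\rho_s(I^n)$ are divisible by $s^n$. Hence $\tr\rho_s-\tr\rho_0$ defines a continuous linear map
\[
	\tau_s\colon\hg\to\C[[s]]\,.
\]
The following proposition is the heart of the paper. It produces an element of the \textit{uncompleted} space $\g$ from $\delta(F)$.

\begin{proposition}\label{prop:key}
Let $F$ be a logarithmic sum with a singular term, and $\rho_s$ a family for its curves as in Lemma \ref{lem:family}. Then there is $w\in\g$ with the following properties:
\begin{enumerate}[(1)]
	\item a non-peripheral class occurs in $w$; and
	\item every continuous linear form $\varphi\colon\hg\to\C$ with $(\tau_s\otimes\varphi)\,\delta(F)=0$ satisfies $\varphi(w)=0$.
\end{enumerate}
\end{proposition}
\noindent Proof. Simple curves contribute nothing to (\ref{eq:delta}), so we discard them. Denote by $g_i$ the derivative of $f_i$, and put $d=\max_i\deg g_i\geq1$. Let $b_i$ be the coefficient of $u^d$ in $g_i$; we may assume $b_1\neq0$. Note that $D(f_i(\log z))=g_i(\log z)$. Let $\varphi$ be as in (2). It factors through some $\g_n$, so the second tensor factor can be computed in the finite-dimensional algebra $\C\pi/I^n$.

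\textit{Step 1: an identity near $s=0$.} Apply $\tr\rho_s\otimes\varphi$ to the expression for $\delta(F)$ given by (\ref{eq:delta}). The resulting series converges for small $s$ to a holomorphic function $\Phi(s)$. The hypothesis on $\varphi$ says that $\Phi(s)-\Phi(0)=0$.

Let $U\subset\C$ be the complement of the finite set where some $T_i$ takes the value $\pm2$. For $s\in U$, the matrix $\rho_s(\gamma_i)$ has distinct eigenvalues $\lambda_i^{\pm1}\neq1$. Denote the spectral projections by $\Pi_i^\pm$, and put
\[
	r_x^\pm=\tr\big(\rho_s(\alpha_x)\,\Pi_i^\pm\big)\quad\textrm{for } x\in X(\gamma_i)\,.
\]
Since $\gamma_i$ is unipotent in $\C\pi/I^n$, the elements $\lambda_i^{\pm1}-\gamma_i$ are invertible there. For small $s\neq0$, we obtain
\begin{equation}\label{eq:Phi}
	\Phi(s)=\sum_i\sum_{x\in X(\gamma_i)}\sum_\pm\varepsilon_x\,r_x^\pm\;\varphi\,\Big|\beta_x\,\big(g_i(\pm\ell_i)-g_i(\log\gamma_i)\big)\big(\lambda_i^{\pm1}-\gamma_i\big)^{-1}\Big|\,,
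\end{equation}
where $\ell_i$ is the principal logarithm of $\lambda_i$.

\textit{Step 2: monodromy.} The functions $\lambda_i$, $\ell_i$ and $r_x^\pm$ can be continued along any path in the connected set $U$, and the right-hand side of (\ref{eq:Phi}) keeps the value $\Phi(0)$. Continue them into a region $|s|>R$ with $R$ large. There, both roots of $\lambda+\lambda^{-1}=T_i(s)$ are single-valued and meromorphic at $\infty$, and one of them has a pole of order $e_i=\deg T_i>0$. Formula (\ref{eq:Phi}) is symmetric under $(\lambda_i,\ell_i)\mapsto(\lambda_i^{-1},-\ell_i)$, so we may assume that this root is $\lambda_i$. The functions $r_x^\pm$ are also single-valued and meromorphic at $\infty$.

Going $k$ times around a large circle adds $2\pi\sqrt{-1}\,ke_i$ to $\ell_i$ and changes nothing else. The right-hand side of (\ref{eq:Phi}) thus becomes a polynomial in $k$ of degree at most $d$, which is constant. Its coefficient of $k^d$ vanishes:
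\begin{equation}\label{eq:resolvent}
	\sum_ib_i\,e_i^d\sum_{x\in X(\gamma_i)}\sum_\pm(\pm1)^d\,\varepsilon_x\,r_x^\pm\;\varphi\,\big|\beta_x(\lambda_i^{\pm1}-\gamma_i)^{-1}\big|=0\quad\textrm{for }|s|>R\,.
\end{equation}

\textit{Step 3: expansion at $\infty$.} We now regard $\lambda_i$ and $r_x^\pm$ as elements of $\C(\!(s^{-1})\!)$. Since $\lambda_i^{-1}$ is divisible by $s^{-1}$, the following identities make sense in $\C\pi(\!(s^{-1})\!)$, with no completion of $\C\pi$:
\[
	(\lambda_i-\gamma_i)^{-1}=\sum_{j\geq0}\lambda_i^{-j-1}\gamma_i^j\,,\qquad(\lambda_i^{-1}-\gamma_i)^{-1}=-\sum_{j\geq0}\lambda_i^{-j}\gamma_i^{-j-1}\,.
\]
Define $W\in\g(\!(s^{-1})\!)$ by
\[
	W=\sum_ib_i\,e_i^d\sum_{x\in X(\gamma_i)}\varepsilon_x\sum_{j\geq0}\Big(r_x^+\lambda_i^{-j-1}\,|\beta_x\gamma_i^j|-(-1)^d\,r_x^-\lambda_i^{-j}\,|\beta_x\gamma_i^{-j-1}|\Big)\,.
\]
This series depends on neither $\varphi$ nor $n$, and (\ref{eq:resolvent}) says that $\varphi$ kills each of its coefficients. It remains to find a coefficient of $W$ in which a non-peripheral class occurs.

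\textit{Step 4: non-vanishing.} Fix $x\in X(\gamma_1)$ and a large $j$. By Corollary \ref{cor:distinct}, the class $|\beta_x\gamma_1^j|$ is not peripheral, and it appears in $W$ with the total factor
\[
	b_1\,e_1^d\,\varepsilon_x\,r_x^+\,\lambda_1^{-j-1}\in\C(\!(s^{-1})\!)\,.
\]
So we only need $r_x^+\neq0$. Take a large real $s$. Then $\rho_s(\gamma_1)$ is hyperbolic, with eigenlines $E^+$ and $E^-$. If $r_x^+(s)=0$, then $\rho_s(\alpha_x)E^+=E^-$. The hyperbolic elements $\rho_s(\gamma_1)$ and $\rho_s(\alpha_x\gamma_1\alpha_x^{-1})$ of a discrete group thus share one fixed point, and hence both. Therefore $\rho_s(\alpha_x)$ exchanges $E^+$ and $E^-$. It then has trace zero and order four, contrary to Lemma \ref{lem:family} (3).\qed\\

\noindent\textbf{Proof of Theorem \ref{thm:kernel}.} A non-singular term has zero cobracket by (\ref{eq:delta}): either $X(\gamma_i)$ is empty, or $D(f_i(\log z))$ is constant. Conversely, suppose that $\delta(F)=0$ and that $F$ has a singular term. The element $w\neq0$ of Proposition \ref{prop:key} is then killed by all continuous linear forms, so it vanishes in $\hg$. This contradicts Lemma \ref{lem:inj} (2).\qed\\

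\section{Generalised Dehn Twists}\label{sec:twist}

We recall the definition of the twists from \cite{Kuno,MT,KK16}. Suppose first that $\Sigma$ has boundary, and take the base point on it. A free loop $a$ acts on based loops by the derivation
\[
	\sigma(a)(y)=\sum_{p\in a\cap y}\varepsilon_p\;y_{*p}\,a_p\,y_{p*}\,,
\]
which satisfies $|\sigma(a)(y)|=[a,|y|]$. This action extends to the completions. The derivation $\sigma(L(\gamma))$ preserves the $I$-adic filtration and has square zero on $I/I^2$, so it is nilpotent on each $\K\pi/I^n$.

\begin{definition}
For $\gamma\in\pi$ and $r\in\K$, put $t_\gamma^r=\exp\big(r\,\sigma(L(\gamma))\big)\in\Aut(\widehat{\K\pi})$. It acts on $\hg$ by $\exp(r\ad L(\gamma))$. For a closed surface, we define $t_\gamma^r$ to be this automorphism of $\hg$; it is induced from the surface with a disc removed. The \textit{generalised Dehn twist} is $t_\gamma=t_\gamma^1$.
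\end{definition}

For a simple closed curve $c$, the automorphism $t_c$ is the one induced by the Dehn twist along $c$, with the appropriate handedness \cite{KK14,MT,KK16}. We also have $t_{\gamma^e}=t_\gamma^{e^2}$. We say that $t_\gamma^r$ is \textit{realised by a diffeomorphism} if some orientation-preserving diffeomorphism induces the same automorphism of $\hg$. This is weaker than asking for the same automorphism of $\widehat{\K\pi}$, so Theorem \ref{thm:twist} below covers that notion too.

\begin{proposition}\label{prop:coder}
Let $F$ be a logarithmic sum with a singular term. Then $\ad F$ is not a coderivation of $(\hg,\delta)$.
\end{proposition}
\noindent Proof. As before, we may assume $\K=\C$. Suppose that $\ad F$ is a coderivation. By (\ref{eq:bialg}), this means
\begin{equation}\label{eq:invariant}
	a\cdot\delta(F)=0\quad\textrm{for all } a\in\hg\,.
\end{equation}

First, assume that $\Sigma$ is not a pair of pants. Let $S$ be the finite set of equivalence classes of the curves in the singular terms of $F$, and fix $\gamma\in S$. Let $c$ be a simple closed curve. Taking $a=L(c)$ in (\ref{eq:invariant}) and exponentiating, we see that $t_c$ fixes $\delta(F)$. Since $t_c$ is a diffeomorphism, we get $\delta(t_cF-F)=0$. If $t_c$ moved an element of $S$ out of $S$, the logarithmic sum $t_cF-F$ would have a singular term, contrary to Theorem \ref{thm:kernel}. Hence $t_c$ permutes $S$, and a power of $t_c$ fixes $\gamma$. The geodesic length of $t_c^k(\gamma)$ is unbounded in $k$ whenever $c$ crosses $\gamma$ essentially, so $\gamma$ can be made disjoint from $c$. As simple closed curves fill $\Sigma$, the curve $\gamma$ is peripheral. This is absurd, since $\gamma$ is indivisible and not simple.

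Next, let $\Sigma$ be a pair of pants, with boundary loops $y_1$, $y_2$ and $y_1y_2$. We claim that
\begin{equation}\label{eq:fricke}
	\tr\rho([a,b])=0\quad\textrm{for } a,b\in|\C\pi|\textrm{ and }\rho\colon\pi\to\SL_2(\C)\,.
\end{equation}
Indeed, $\rho'=\rho+\epsilon\,\rho\circ\sigma(a)$ is a representation over $\C[\epsilon]/(\epsilon^2)$, and $\tr\rho'(b)=\tr\rho(b)+\epsilon\tr\rho([a,b])$. Powers of boundary loops are central. So $\rho'$ and $\rho$ give the same traces, and hence the same determinants, to $y_1$, $y_2$ and $y_1y_2$. By Fricke's theorem, every trace in a two-dimensional representation of $\pi$ is a universal polynomial in these three traces and the determinants of $y_1^{\pm1}$ and $y_2^{\pm1}$. The claim follows.

Take $\rho_s$ and $w$ as in Proposition \ref{prop:key}. By (\ref{eq:fricke}) and continuity, we have $\tau_s\circ\ad a=0$ for $a\in\g$. For any continuous linear form $\varphi$, applying $\tau_s\otimes\varphi$ to (\ref{eq:invariant}) therefore gives $(\tau_s\otimes(\varphi\circ\ad a))\,\delta(F)=0$, and so $\varphi([a,w])=0$. By Lemma \ref{lem:inj} (2), the element $w$ is central in $\g$. This contradicts Corollary \ref{cor:bracket} (2).\qed

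\begin{theorem}\label{thm:twist}
For $\gamma\in\pi\setminus\{1\}$, the following are equivalent:
\begin{enumerate}[(1)]
	\item $\gamma$ is homotopic to a power of a simple closed curve;
	\item $t_\gamma$ is realised by a diffeomorphism; and
	\item $t_\gamma^r$ preserves the Turaev cobracket for some $r\in\K\setminus\{0\}$.
\end{enumerate}
\end{theorem}
\noindent Proof. $(1)\Rightarrow(2)$: If $\gamma=c^e$, then $t_\gamma$ is the $e^2$-th power of the Dehn twist along $c$.\\
$(2)\Rightarrow(3)$: The cobracket is natural under orientation-preserving diffeomorphisms.\\
$(3)\Rightarrow(1)$: We may assume that $\gamma$ is indivisible. For $a\in\hg$, the image of
\[
	\delta(t_\gamma^{kr}a)-(t_\gamma^{kr}\otimes t_\gamma^{kr})\,\delta(a)
\]
in $\g_n\otimes\g_n$ is a polynomial in $k$ which vanishes on $\Z$. The vanishing of its linear term, for all $a$ and $n$, says that $\ad L(\gamma)$ is a coderivation. By Proposition \ref{prop:coder}, $\gamma$ is simple.\qed

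\begin{remark}
Since the Kashiwara--Vergne groups of \cite{AKKN,Tan25} preserve the cobracket, they contain no non-trivial power of the twist along an indivisible non-simple curve. This applies to the curves in \cite{Chas}, even though their own cobracket is zero.\\
\end{remark}

\section{Homology Cobordisms}\label{sec:cobordism}

In this section, $\Sigma$ has non-empty boundary and $\K=\C$. A \textit{rational homology cobordism} is a compact $3$-dimensional cobordism $M$ from $\Sigma$ to itself, trivial along $\partial\Sigma$, such that both inclusions $i_\pm\colon\Sigma\to M$ are rational homology equivalences. By Stallings' theorem \cite{Stallings}, the maps $i_\pm$ induce isomorphisms of completed group algebras, so $M$ induces the automorphism $i_-^{-1}i_+$ of $\widehat{\C\pi}$.

\begin{theorem}\label{thm:cobordism}
If $\gamma\neq1$ is not homotopic to a power of a simple closed curve and $r\neq0$, then $t_\gamma^r$ is not induced by any rational homology cobordism.
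\end{theorem}

For a power of a simple curve, $t_\gamma$ is induced by a mapping cylinder, so this completes the second theorem of the Introduction. We shall show that cobordisms act on representations by algebraic functions, whereas $t_\gamma^r$ does not.

Fix $N\geq2$. As $\pi$ is free, the variety $R=\Hom(\pi,\GL_N(\C))$ is a product of copies of $\GL_N(\C)$. Let $\mathcal{O}$ be its completed local ring at the trivial representation, and
\[
	\rho\colon\widehat{\C\pi}\to\mathrm{Mat}_N(\mathcal{O})
\]
the universal representation. Let $\Omega$ be an algebraic closure of the fraction field of $\mathcal{O}$, and $\Bbbk\subset\Omega$ the algebraic closure of $\C(R)$. The coordinate derivations extend uniquely to $\Omega$. They preserve $\Bbbk$ and have $\C$ as their field of constants.

\begin{definition}
A filtered automorphism $t$ of $\widehat{\C\pi}$ is \textit{algebraic} if the entries of $\rho(t(y))$ lie in $\Bbbk$ for all $y\in\pi$ and all $N$.
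\end{definition}

\noindent Any filtered automorphism $t$ determines an automorphism $t^*$ of $\mathcal{O}$ with $\rho\circ t=t^*\circ\rho$. If $t$ is algebraic, then $t^*$ maps $\mathcal{O}\cap\Bbbk$ into itself. Thus positive powers of $t$ are algebraic as well.

\begin{lemma}\label{lem:algebraic}
The automorphism induced by a rational homology cobordism $M$ is algebraic.
\end{lemma}
\noindent Proof. Build $M$ on $i_-(\Sigma)$ using handles of index $1$ and $2$. Then $\pi_1(M)$ is obtained from $\pi$ by adding generators $v_1,\dotsc,v_k$ and the same number of relators. The matrix of exponent sums of the $v_j$ in the relators is invertible over $\Q$, since $H_*(M,i_-(\Sigma);\Q)=0$. Regard the relators as equations for matrices $V_1,\dotsc,V_k$, with the elements of $\pi$ evaluated by $\rho$. At the trivial representation and $V_j=1$, their Jacobian is that matrix tensored with the identity. Hence there is a unique solution over $\mathcal{O}$ congruent to the identity, and it is algebraic over $\C(R)$. The resulting representation of $\pi_1(M)$ extends to the completed group algebra, where it equals $\rho\circ i_-^{-1}$. Consequently, $\rho(i_-^{-1}i_+(y))$ is a word in matrices with entries in $\Bbbk$.\qed\\

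Call $\ell\in\Omega$ a \textit{logarithm} if $d\ell=d\lambda/\lambda$ for some $\lambda\in\Bbbk^\times$. Logarithms form a $\Q$-vector space. The next lemma is classical.

\begin{lemma}\label{lem:ostrowski}
Logarithms which are linearly independent over $\Q$ modulo $\C$ are algebraically independent over $\Bbbk$.
\end{lemma}
\noindent Proof. Suppose that the logarithms $\ell_a$ are algebraically dependent, and write $d\ell_a=d\lambda_a/\lambda_a$. The Kolchin--Ostrowski theorem \cite{Kolchin} states that algebraically dependent primitives over a differential field, in an extension with the same constants, have a non-trivial constant linear combination in that field. So $\sum_ac_a\ell_a=h\in\Bbbk$ for some non-zero complex vector $(c_a)$. Take a normal projective variety on which $h$ and the $\lambda_a$ are rational functions. Taking residues in $\sum_ac_a\,d\lambda_a/\lambda_a=dh$ gives $\sum_ac_a\ord_Z(\lambda_a)=0$ for each prime divisor $Z$. These equations have integer coefficients, so they have a non-zero integer solution $(n_a)$. Then $\prod_a\lambda_a^{n_a}$ is constant, and so is $\sum_an_a\ell_a$.\qed\\

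We apply this to eigenvalues. Let $\xi\in\widehat{\C\pi}$ have augmentation zero, and suppose that $\rho(e^\xi)$ has entries in $\Bbbk$. The eigenvalues $\ell_a$ of $\rho(\xi)$ lie in the maximal ideal of a complete local domain which is finite over $\mathcal{O}$. The elements $\lambda_a=\exp\ell_a$ of this domain are the corresponding eigenvalues of $\rho(e^\xi)$, so they lie in $\Bbbk$, and $d\ell_a=d\lambda_a/\lambda_a$. Thus the $\ell_a$ are logarithms. Moreover, a $\Q$-linear combination of such eigenvalues is constant only if it is zero.\\

\noindent\textbf{Proof of Theorem \ref{thm:cobordism}.} We may assume that $\gamma$ is indivisible and not simple. By Lemma \ref{lem:algebraic}, it suffices to derive a contradiction from the assumption that $t=t_\gamma^r$ is algebraic. Let $\ell_1,\dotsc,\ell_N$ be the eigenvalues of $\rho(\log\gamma)$, and put $\lambda_a=\exp\ell_a$.

\textit{Step 1: the flow preserves the eigenvalues of $\gamma$.} For $n\geq1$, let $\ell'_1,\dotsc,\ell'_N$ be the eigenvalues of $\rho(t^n\log\gamma)$; they are logarithms too. Since $[L(\gamma),L(\gamma)]=0$, the twist fixes $L(\gamma)$. Taking traces, we get
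\[
	\sum_a\ell_a'^{\,2}=\sum_a\ell_a^2\,.
\]
Let $E$ be the $\Q$-span of all the $\ell_a$ and $\ell'_a$. A basis of $E$ is algebraically independent by Lemma \ref{lem:ostrowski}, so the equality holds in the symmetric square of $E$. Hence $\eta(\ell'_a)^2\leq\sum_b\eta(\ell_b)^2$ for every $\Q$-linear map $\eta\colon E\to\mathbb{R}$. By duality in Euclidean space,
\[
	\ell'_a=\sum_bc_{ab}\,\ell_b\quad\textrm{for some real } c_{ab}\textrm{ with }\sum_bc_{ab}^2\leq1\,.
\]

Now fix $k\geq1$ and consider
\[
	p_n=\tr\rho\big(t^n(\log\gamma)^k\big)=\sum_a\ell_a'^{\,k}\in\mathcal{O}\,.
\]
The bound on the $c_{ab}$ does not depend on $n$. So $(p_n)_n$ is a bounded sequence in the finite-dimensional complex vector space spanned by the monomials of degree $k$ in $\ell_1,\dotsc,\ell_N$. Each Taylor coefficient of $p_n$ is therefore bounded in $n$. It is also a polynomial in $n$, by the nilpotence of $\sigma(L(\gamma))$ on the truncations of $\C\pi$. Hence it is constant. The vanishing of the term linear in $n$ gives $\tr\rho\big([L(\gamma),|(\log\gamma)^k|]\big)=0$. Summing the exponential series, we obtain
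\begin{equation}\label{eq:conserved}
	\tr\rho\big([L(\gamma),|\gamma^j|]\big)=0\quad\textrm{for all } j\geq1\,.
\end{equation}

\textit{Step 2: the powers of $\gamma$ commute.} By Borel's theorem \cite{Borel83}, the word map $\Hom(\pi,\SL_N(\C))\to\SL_N(\C)$ defined by $\gamma\neq1$ is dominant. In particular, the $\lambda_a$ are distinct. Furthermore, an integral relation $\sum_an_a\ell_a=0$ forces all the $n_a$ to be equal. Indeed, it makes the regular function $\prod_{\nu\in S_N}\big(\prod_a\lambda_{\nu(a)}^{n_a}-1\big)$ vanish on $R$, and by dominance the character $(n_a)$ of the diagonal torus of $\SL_N$ is trivial.

Let $\Pi_a\in\mathrm{Mat}_N(\Bbbk)$ be the spectral projections of $\rho(\gamma)$, and put
\[
	\omega_{ab}=\sum_{x\in X(\gamma)}\varepsilon_x\tr\big(\Pi_a\,\rho(\alpha_x)^{-1}\,\Pi_b\,\rho(\alpha_x)\big)\in\Bbbk\,.
\]
Formula (\ref{eq:bracket}) gives, for $i,j\geq1$,
\[
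	\tr\rho\big([\,|\gamma^i|,|\gamma^j|\,]\big)=ij\sum_{a,b}\lambda_a^i\lambda_b^j\,\omega_{ab}\quad\textrm{and}\quad\tr\rho\big([L(\gamma),|\gamma^j|]\big)=j\sum_{a,b}\ell_a\lambda_b^j\,\omega_{ab}\,.
\]
The Vandermonde matrix of the $\lambda_a$ is invertible. So the first equality and the antisymmetry of the bracket give $\omega_{ab}=-\omega_{ba}$, while the second and (\ref{eq:conserved}) give $\sum_a\omega_{ab}\,\ell_a=0$ for each $b$. By Lemma \ref{lem:ostrowski}, any $\Bbbk$-linear relation between the $\ell_a$ is a multiple of $\sum_a\ell_a=0$. Thus $\omega_{ab}$ does not depend on $a$, and $\omega_{ab}=\omega_{bb}=0$.

We conclude that $[\,|\gamma^j|,|\gamma|\,]$ has trace zero in all representations of all dimensions. By Lemma \ref{lem:inj} (1), it vanishes for every $j\geq1$. This contradicts Corollary \ref{cor:bracket} (1).\qed\\

\section{The Johnson Image}\label{sec:johnson}

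Let $\Sigma$ have genus $g\geq3$ and one boundary component, and let $\K=\Q$. Put $H=I/I^2=H_1(\Sigma;\Q)$. For $k\geq1$, denote by
\[
	\mathfrak{h}(k)\subset\Hom(H,H^{\otimes(k+1)})
\]
the space of derivations of degree $k$ of the free Lie algebra on $H$ which kill the symplectic element. It is the rational target of the $k$-th Johnson homomorphism $\tau_k$. We write $\mathfrak{m}(k)\subset\mathfrak{h}(k)$ for the span of the image of $\tau_k$.

\begin{definition}\ 
\begin{itemize}
	\item $\mathcal{L}\subset\hg$ is the space of finite linear combinations of the $L(\gamma)$ with $\gamma\in\pi$, and $\mathcal{S}\subset\mathcal{L}$ is the span of the $L(c)$ with $c$ simple.
	\item $\mathcal{L}_k$ is the space of $F\in\mathcal{L}$ such that $\sigma(F)$ induces zero on $\Q\pi/I^{k+1}$.
	\item For $F\in\mathcal{L}_k$, the \textit{leading term} $\lt_k(F)$ is the map $H\to I^{k+1}/I^{k+2}=H^{\otimes(k+1)}$ induced by $\sigma(F)$.
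\end{itemize}
\end{definition}

\begin{theorem}\label{thm:johnson}
We have $\mathcal{L}\cap\Ker\delta=\mathcal{S}$. For all $g\geq3$ and $k\geq1$,
\[
	\lt_k(\mathcal{L}_k)=\mathfrak{h}(k)\quad\textrm{and}\quad\lt_k(\mathcal{L}_k\cap\Ker\delta)=\mathfrak{m}(k)\,.
\]
\end{theorem}
\noindent Proof. The first assertion is Theorem \ref{thm:kernel} for the polynomials $f_i\in\Q u^2$.

The equality $\lt_k(\mathcal{L}_k)=\mathfrak{h}(k)$ is essentially known \cite{KM}; we recall the reason. By \cite{KK14}, each $\sigma(L(\gamma))$ is a Hopf algebra derivation killing the boundary loop, so leading terms lie in $\mathfrak{h}(k)$. Moreover, $\mathfrak{h}(k)$ is spanned by the derivations attached to the cyclic words $|XY|$, where $X\in H$ and $Y$ is a Lie word of length $k+1$. Take $a\in\pi$, and $b$ in the $(k+1)$-st term of the lower central series, whose logarithms have leading terms $X$ and $Y$. The Baker--Campbell--Hausdorff formula shows that $L(ab)-L(a)-L(b)$ is $|XY|$ plus terms of higher degree, as required.

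For the last equality, let $G$ be the Zariski closure of the image of the mapping class group in $\Aut(\Q\pi/I^{k+2})$. Let $Z\cong\Hom(H,H^{\otimes(k+1)})$ be the group of automorphisms that are trivial modulo $I^{k+1}$. Dehn twists generate the mapping class group and act unipotently. Hence $G$ is generated by the one-parameter groups $\{t_c^r\}_r$ with $c$ simple, and $\Lie G$ is generated by the image of $\sigma(\mathcal{S})$ (see \cite[\S7]{Borel91}). This image is stable under the mapping class group, and thus under $G$, so it is already a Lie subalgebra. It therefore equals $\Lie G$, and
\[
	\lt_k(\mathcal{L}_k\cap\mathcal{S})=\Lie(G\cap Z)\,.
\]

Let $G^+$ be the kernel of the action of $G$ on $H$, which is a unipotent group. For $g\geq3$, the Torelli group is finitely generated \cite{Johnson}, and it is Zariski dense in the prounipotent radical of the relative completion of the mapping class group \cite{Hain93}. Its image $T$ is thus a finitely generated Zariski dense subgroup of $G^+$. By Malcev's theory, every element of $G^+(\Q)$ has a positive power in $T$, so $\Lie(G\cap Z)$ is spanned by $T\cap Z$. Finally, $T\cap Z$ is the image of $\tau_k$ by the definition of the Johnson homomorphism.\qed

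\begin{corollary}
The elements $L(\gamma)$, where $\gamma$ runs over the equivalence classes of indivisible non-simple curves, are linearly independent modulo the closure of $\mathcal{S}$ in $\hg$.
\end{corollary}
\noindent Proof. The cobracket is continuous and kills $\mathcal{S}$, so it kills the closure. Apply Theorem \ref{thm:kernel}.\qed

\begin{remark}
The kernel of $\delta$ on the closure of $\mathcal{L}$ is strictly larger than the closure of $\mathcal{S}$, because of the Galois elements \cite{Hain20}. Theorem \ref{thm:johnson} shows that this excess is created by the completion: none of it is represented by a finite combination of logarithms of generalised Dehn twists.\\
\end{remark}

\end{document}
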